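\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\schub}[1]{\mathfrak{S}_{#1}}
\newcommand{\tl}{{\bm t}}
\newcommand{\sB}{\mathsf{B}}

\title[Pattern maps, root sweeps, and Graham-positivity]{Pattern maps, root sweeps, and Graham-positivity in the classical types}
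\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give Graham-positive formulas for the pushforward of Schubert cycles along the pattern maps that insert one coordinate into a flag variety of type $A$, $B$, $C$ or $D$, at any position and with any index. We do the same for the maps that insert a $\PP^1$ in type $A$. For one coordinate in type $A$ each nonzero coefficient is a product of distinct positive roots, and in the other cases it is a sum over the bases of a matroid. Composing these formulas gives a non-recursive expansion of the translated cluster charts of Spink and Tewari, answering their question. It also extends their theorem to non-toric varieties, to certain forests with crossings, and to all torus-invariant curves and generic torus-orbit closures in every classical type.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be one of the complex groups $\GL_n$, $\SO_{2n+1}$, $\Sp_{2n}$, $\SO_{2n}$, with upper triangular Borel subgroup $B=TU$ and Weyl group $W$. Spink and Tewari \cite{ST} found a recursion which expands a family of toric subvarieties of $\GL_n/B$, the translated cluster charts, Graham-positively into Schubert cycles. They asked for a non-recursive formula, and suggested looking for analogues in other types \cite[\S1 and Remark 4.2]{ST}. In this paper we give such a formula for a larger family of varieties, which need not be toric, in all four classical types.

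Our results rest on a formula (Theorem~\ref{thm:sweep}) that identifies a Schubert coefficient with the class of a cycle in an affine space. This cycle is swept out from a coordinate subspace by an explicit sequence of root subgroups. We add one or two coordinates at a time, which keeps the affine space small enough to follow every sweep.

\subsection{Combinatorial Graham positivity}
Write $X^v=\overline{BvB/B}$. By a theorem of Graham \cite{Gra}, every $T$-invariant subvariety $X\subset G/B$ has
$$[X]=\sum_{v\in W}f^X_v\,[X^v]\in H_\bullet^T(G/B),$$
where each $f^X_v$ is a polynomial in the simple roots with nonnegative coefficients. We seek formulas that exhibit this \emph{Graham-positivity}. The closest earlier results are the following.

\begin{enumerate}
\item For $T$-fixed points there is the AJS--Billey formula \cite{AJS,Bil}, in all types.
\item A \emph{noncrossing alternating forest} (NAF) is a set $F$ of arcs $(i,j)$ with $1\le i<j\le n$, containing no two arcs $(i,j),(i',j')$ with $i<i'\le j<j'$. Let $Y(F)\subset\GL_n/B$ be the closure of the lower unitriangular matrices whose subdiagonal entries are supported on $\{(j,i):(i,j)\in F\}$. The recursion of \cite{ST} treats $\sigma Y(F)$ for all $\sigma\in S_n$, and through these the $T$-invariant curves and generic $T$-orbit closures of type $A$.
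\item For Richardson varieties the $f_v^X$ are Schubert structure constants. In the ordinary cohomology of $\GL_n/B$, Hodges and Yin \cite{HY} give a counting rule for all of them, and Spink and Tewari \cite{ST2} give a sum of squares. Equivariant cases include \cite{CFXY,LRSY,Rob}. The left action of $W$ does not preserve Graham-positivity term by term, so an equivariant rule for $X$ does not by itself give one for $\sigma X$.
\item The ordinary Schubert coefficients of all matroids and flag matroids are nonnegative \cite{LS,Li}, but the proofs do not give a counting rule.
\end{enumerate}

\subsection{Combinatorial Graham positivity associated to pattern maps}
Let $L\supset T$ be a Levi subgroup, not necessarily standard, and put $U_L=U\cap L$. A \emph{pattern map} is an $L$-equivariant embedding $\Psi$ of the flag variety of $L$ in $G/B$ \cite{BS,BB}. The images of Schubert cycles under pattern maps are the varieties
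$$X_L^u\coloneqq\overline{U_LuB/B}\qquad(u\in W).$$
We call two kinds of Levi subgroups \emph{elementary}. For $1\le k\le n$, let $L_k$ be the centralizer of the $k$th coordinate $\CC^*\subset T$. In type $A$ with $n\ge3$ and $k<l$, let $L_{kl}\cong\GL_2\times\GL_{n-2}$ have as blocks $\{k,l\}$ and its complement.

Consider first $L_k\subset\GL_n$. Pulling back along a pattern map substitutes $t_k$ for some variable $x_i$ in a double Schubert polynomial $\schub v(\bm x;\tl)$. Given $v\le u$ in $S_n$, sort the one-line notation of $v$ into decreasing order by repeatedly swapping its leftmost ascent. At each swap look at the same two positions in a copy of $u$. If they form an ascent, swap them too. Otherwise leave them alone and record the arc joining their two values.

Let $I_k(u)$ be the set of values that form an inversion with $k$ in $u$, and declare all other values, including $k$, to be \emph{reached}. Go through the recorded arcs in order. We write $v\preceq_ku$ if each arc lies weakly on one side of $k$, its endpoint nearer to $k$ has been reached, and its other endpoint has not. That other endpoint then becomes reached. Finally, writing $|t_j-t_k|$ for $t_{\max(j,k)}-t_{\min(j,k)}$, put
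$$\wt_k(v,u)\coloneqq\prod_{\substack{j\in I_k(u)\\ u^{-1}(j)=v^{-1}(j)}}|t_j-t_k|.$$

\begin{maintheorem}\label{thm:A}
For $G=\GL_n$, every $k$ and every $u\in S_n$,
$$[X^u_{L_k}]=\sum_{v\preceq_k u}\wt_k(v,u)\,[X^v].$$
\end{maintheorem}

Our second theorem covers all the remaining elementary Levi subgroups.

\begin{maintheorem}\label{thm:B}
Let $L=L_k$ in type $B$, $C$ or $D$, or let $L=L_{kl}$ in type $A$. Every nonzero coefficient of $[X_L^u]$ has the form
$$2^c\prod_{\gamma\in R}\gamma\ \sum_{\sB}\ \prod_{s\notin\sB}\omega_\sB(s).$$
Here $c\ge0$, $R$ is a set of positive roots, $\sB$ runs over the bases of a matroid on at most $n$ elements, and each $\omega_\sB(s)$ is a sum of at most two positive roots. Theorem~\ref{thm:rule} decides which coefficients are nonzero and gives all these data explicitly.
\end{maintheorem}

Divided differences $\partial_j$ act on $H^T_\bullet(G/B)$ on the right. A \emph{tower class} is a class obtained from a point by a sequence of divided differences and pushforwards along elementary pattern maps (Definition~\ref{def:tower}).

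\begin{cor}\label{cor:tower}
Tower classes are closed under left translation by $W$. Their Schubert coefficients are explicit Graham-positive sums over chains of Weyl group elements. Given the tower, the coefficient of a monomial in the simple roots is a $\#\mathsf P$ function.
\end{cor}

\subsection{Applications}
Call an arc \emph{isolated} if it shares no endpoint with another arc.

\begin{maintheorem}\label{thm:C}
The classes of the following varieties are explicit sums of tower classes, and so have combinatorially Graham-positive expansions.
\begin{enumerate}
\item In type $A$, the translates $\sigma Y(F)$, where $F$ is a NAF together with any number of isolated arcs. These arcs may cross each other and the NAF.
\item In type $A$, the translates $\sigma X_L^u$ for any Levi subgroup $L$ whose blocks of size at least three occupy pairwise noncrossing sets of positions in $u$.
\item In types $A,B,C,D$, all $T$-invariant curves.
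\item In types $A,B,C,D$, the generic $T$-orbit closures.
\end{enumerate}
In cases (1), (3) and (4), the pushforward along any diagonal $G/B\to(G/B)^r$ is also combinatorially Graham-positive.
\end{maintheorem}

Case (1) contains the positivity theorem of \cite{ST}, and Corollary~\ref{cor:cluster} is the formula asked for there. All the expansions descend to $G/P$. For example, case (2) with two nested blocks expands the direct sum of two Grassmannian Schubert varieties for any shuffle of their ground sets; compare \cite{KL}. Every $d$-dimensional $T$-orbit closure in a classical type also reduces to a finite table depending only on $d$ (Corollary~\ref{cor:bounded}).

\begin{rem}
We do not obtain a rule for all $T$-orbit closures, for the cluster charts of an arbitrary Coxeter element, or for the five exceptional groups. Our toric varieties in types $B,C,D$ are not in general cluster charts.
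\end{rem}

\begin{rem}
At $\tl=0$, Theorem~\ref{thm:A} goes back to Bergeron and Sottile \cite{BS}. For $k\in\{1,n\}$ its coefficients are instances of the equivariant Pieri rule \cite{LRSY,Rob}. We take the idea of composing pattern maps with divided differences from \cite{BGNST,ST3,ST}. Moving cycles by $U$ is Graham's method \cite{Gra}, and \cite{CFXY} also reduces a coefficient to one local class. The quadrics in Section~\ref{sec:states} are relatives of those in the Pieri rules for isotropic Grassmannians \cite{BKT,LR}. Parallel classes of vectors, which appear there as slopes, also occur in Yu's two-row rule \cite{Yu}.
\end{rem}

\section{Preliminaries}

\subsection{Torus and characters}
In types $B,C,D$ we index a basis $\mathbf e_p$ of the defining representation by
$$1<\cdots<n<0<\bar n<\cdots<\bar1,$$
where $0$ is present only in type $B$. Barring is an involution fixing $0$, and $|p|$ is $p$ without its bar. The invariant form is $z_0^2+\sum z_jz_{\bar j}$ in the orthogonal types and $\sum dz_j\wedge dz_{\bar j}$ in type $C$. In type $A$ we let $\mathbf e_{\bar1},\dots,\mathbf e_{\bar n}$ be the dual basis of $(\CC^n)^*$.

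Let $e_p$ be the weight of $\mathbf e_p$, and put $t_p=-e_p$ as in \cite{ST}. Elements of $W$ are signed permutations with $ue_p=e_{u(p)}$. The simple roots are $\alpha_j=e_j-e_{j+1}$ for $j<n$, together with $\alpha_n=e_n$, $2e_n$, $e_{n-1}+e_n$ in types $B$, $C$, $D$ respectively.

The root subgroup $U_{e_p-e_q}$ acts on a vector $z$ by
\begin{equation}\label{eq:root}
z_p\mapsto z_p+cz_q,\qquad z_{\bar q}\mapsto z_{\bar q}-\eta cz_{\bar p}\qquad(c\in\CC),
\end{equation}
where $\eta=-1$ if $G$ has type $C$ and exactly one of $p,q$ is barred, and $\eta=1$ otherwise. There are two exceptions. For a long root $2e_p$ we have $q=\bar p$ and use only the first substitution. We always write a short root $e_p$ with $q=0$, and it acts by
\begin{equation}\label{eq:short}
z_0\mapsto z_0+cz_{\bar p},\qquad z_p\mapsto z_p-2cz_0-c^2z_{\bar p}.
\end{equation}

\subsection{Equivariant homology}
We refer to \cite{AF} for the following facts. With $X_v=\overline{B^-vB/B}$ we have $f_v^X=\int_X[X_v]$. Let $\pi_j:G/B\to G/P_j$ be the $j$th $\PP^1$-bundle and put $\xi\partial_j=\pi_j^*\pi_{j*}\xi$. If $\ev_u$ denotes the class of the fixed point $uB$, then
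\begin{equation}\label{eq:dd}
[X^v]\partial_j=\begin{cases}[X^{vs_j}]&vs_j>v,\\0&\text{otherwise,}\end{cases}
\qquad
\ev_u\partial_j=\frac{\ev_u-\ev_{us_j}}{-u\alpha_j}.
\end{equation}
In type $A$ we view classes as functionals on polynomials, with $\ev_uf=f(\tl_u;\tl)$.

A $T$-invariant subvariety $Z$ of a representation of $T$ has a class $[Z]\in H_T^\bullet(pt)$. This class is unchanged by Gr\"obner degeneration and by flat equivariant pullback. We write $\wt(z)$ for the character by which $T$ scales a coordinate $z$. The class of a coordinate subspace is the product of $\wt(z)$ over the coordinates that vanish on it.

\subsection{Pattern maps}
The pattern maps of $L$ are the maps $g(B\cap L)\mapsto g\zeta B$, where $\zeta\in W$ satisfies $\zeta^{-1}\Phi_L^+\subset\Phi^+$ \cite{BB}. There is one such $\zeta$ in each coset of $W_L$, and its pattern map carries the Schubert cycle of $w\in W_L$ isomorphically onto $X_L^{w\zeta}$.

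For $L=L_k$ the map $w\mapsto w\zeta$ inserts $k$ or $\bar k$ at a fixed position of the one-line notation. In type $D$, inserting $\bar k$ also changes the sign of the last entry of $w$.

\subsection{Root sequences}
Let $v\le u$. Choose a saturated chain $v<vs_{i_1}<\cdots<vs_{i_1}\cdots s_{i_r}=w_\circ$, say by always taking the least ascent. Put $u_0=u$. If $u_{j-1}s_{i_j}>u_{j-1}$ put $u_j=u_{j-1}s_{i_j}$. Otherwise put $u_j=u_{j-1}$ and record the positive root $-u_{j-1}\alpha_{i_j}$. The recorded roots $\beta_1,\dots,\beta_m$ form the \emph{root sequence} of $(v,u)$. In type $A$ they are the arcs of the introduction.

\begin{fact}[{\cite[Lemma 3.5 and Proposition 5.2]{MR}}]\label{fact:MR}
We have $u_r=w_\circ$ and $m=\ell(u)-\ell(v)$. The map $(g_m,\dots,g_1)\mapsto g_m\cdots g_1uB$ is birational from $U_{\beta_m}\times\cdots\times U_{\beta_1}$ to the irreducible variety $X_v\cap UuB/B$.
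\end{fact}

This is the Marsh--Rietsch parametrization for the positive subexpression of $w_\circ u$ in $w_\circ v=s_{i_r}\cdots s_{i_1}$, after moving the reflections to the right and translating by $w_\circ$.

The product $(vs_{i_1}\cdots s_{i_j})u_j^{-1}$ changes only when a root $\beta$ is recorded, and it is then multiplied on the right by $s_\beta$. Hence
\begin{equation}\label{eq:product}
vu^{-1}=s_{\beta_m}\cdots s_{\beta_1}.
\end{equation}

\section{A sweep formula}

\subsection{The key identity}
In this subsection $G$ may be any connected reductive group. Let $H\subset U$ be a closed subgroup normalized by $T$. Conjugation makes $U/H$ isomorphic to a representation of $T$, whose weights are the positive roots outside $H$. We repeatedly use that the orbits of a unipotent group on an affine variety are closed. Put
$$U^u=U\cap uUu^{-1},\qquad Z_u=U^uH/H\subset U/H.$$

\begin{lem}\label{lem:Zu}
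In any system of $T$-homogeneous coordinates on $U/H$, the variety $Z_u$ is cut out by the coordinates whose weights are not in $u\Phi^+$.
\end{lem}
\begin{proof}
A root outside $u\Phi^+$ is not a sum of roots of $U^u$, so its coordinate vanishes on $Z_u$. The orbit $Z_u$ is closed and has the same dimension as the stated subspace.
\end{proof}

For an irreducible $T$-invariant $Z\subset U/H$ and $\beta\in\Phi^+$, define the \emph{sweep} $\beta*Z$ as follows. It is zero if $Z$ is $U_\beta$-invariant. Otherwise it is the cycle $d\cdot\overline{U_\beta Z}$, where $d$ is the degree of $U_\beta\times Z\to\overline{U_\beta Z}$. We extend this linearly.

\begin{thm}\label{thm:sweep}
Let $X=\overline{HuB/B}$. Then $f^X_v=0$ unless $v\le u$. If $v\le u$ has root sequence $\beta_1,\dots,\beta_m$, then
$$f^X_v=[\beta_m*(\cdots*(\beta_1*Z_u))].$$
\end{thm}
\begin{proof}
Since $X\subset X^u$ we may assume $v\le u$. Consider the irreducible variety
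$$\mathcal X=\{(gH,x):x\in gX\}\subset U/H\times G/B,$$
with projections $\rho$ to $U/H$ and $\tau$ to $G/B$. The map $\rho$ is a proper fibre bundle with fibre $X$ over the origin. Restricting to the origin gives
$$f_v^X=\rho_*(\tau^*[X_v]\cap[\mathcal X]).$$

The map $\tau$ is $U$-equivariant, and $U\cap yU^-y^{-1}$ acts simply transitively on the cell $UyB/B$. So the preimage $\mathcal X_y$ of this cell is the product of the cell with a fibre of $\tau$. Now $X_v$ meets each cell in codimension $\ell(v)$ or not at all, so the same holds for $\tau^{-1}(X_v)$ and each $\mathcal X_y$. The piece $\mathcal X_u$ is open and dense, so the other pieces contribute nothing to $\tau^*[X_v]\cap[\mathcal X]$.

The orbit $HuB/B$ is closed in its cell, so the fibre of $\tau$ over $uB$ is
$$\{gH:g^{-1}uB\in HuB/B\}=Z_u.$$
Since $X_v$ meets the cell generically transversely, $\tau^*[X_v]\cap[\mathcal X]$ is the class of the closure of $\tau^{-1}(X_v)\cap\mathcal X_u$. By Fact~\ref{fact:MR} this variety is birationally parametrized by
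$$(g_m,\dots,g_1,z)\mapsto(g_m\cdots g_1z,\ g_m\cdots g_1uB),\qquad g_j\in U_{\beta_j},\ z\in Z_u.$$
Degrees multiply under composition, so its pushforward by $\rho$ is the iterated sweep.
\end{proof}

\subsection{One coordinate in type $A$}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $H=U_{L_k}$. For $g\in U$ put $z_j=g_{jk}$ if $j\le k$ and $z_j=(g^{-1})_{kj}$ if $j\ge k$, so that $z_k=1$. These entries record $g\mathbf e_k$ and $g\mathbf e_{\bar k}$. The stabilizer of this pair is $H$, and its orbit is closed of dimension $n-1$. So the $z_j$ with $j\ne k$ are coordinates on $U/H$, with $\wt(z_j)=|t_j-t_k|$.

For $A\ni k$ let $Z(A)$ be the subspace on which $z_j=0$ for $j\notin A$. By Lemma~\ref{lem:Zu} we have $Z_u=Z([n]\setminus I_k(u))$.

An arc passing strictly over $k$ acts trivially on $U/H$. Any other arc has a nearer endpoint $q$ and a farther endpoint $p$, and acts by $z_p\mapsto z_p\pm cz_q$. It sweeps $Z(A)$ to $Z(A\cup\{p\})$ with degree one if $q\in A$ and $p\notin A$, and otherwise it preserves $Z(A)$. By Theorem~\ref{thm:sweep}, the coefficient of $[X^v]$ vanishes unless $v\preceq_ku$, and it is then the product of $|t_j-t_k|$ over the values $j$ that are never reached.

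In that case each arc has an endpoint lying on no earlier arc, so the arcs form a forest. The transpositions along the edges of a tree multiply, in any order, to a cycle on all its vertices. By \eqref{eq:product}, a value in $I_k(u)$ is therefore reached exactly when $vu^{-1}$ moves it.
\end{proof}

\section{States and moves}\label{sec:states}

We now prove Theorem~\ref{thm:B}. Throughout this section, type $A$ refers to $L_{kl}$.

\subsection{Coordinates}
We attach two vectors $a,b$ to each $g\in U$, and call $r_p=(a_p,b_p)$ the $p$th \emph{row}.
\begin{itemize}
\item In types $B,C,D$ let $H=U_{L_k}$ and $\theta=2e_k$. Put $a=g\mathbf e_k$ and $b=g\mathbf e_{\bar k}$. The \emph{outer sites} are $1,\dots,k-1$. The \emph{inner sites} are $k,\dots,n$, and also $0$ in type $B$. We have $\wt(a_p)=e_p-e_k$ and $\wt(b_p)=e_p+e_k$.
\item In type $A$ let $H=U_{L_k}\cap U_{L_l}$ and $\theta=e_k-e_l$, so that $U_{L_{kl}}=H\times U_\theta$. Put $a=g(\mathbf e_k+\mathbf e_{\bar l})$ and $b=g(\mathbf e_l+\mathbf e_{\bar k})$. The outer sites are $1,\dots,k-1$ and $\overline{l+1},\dots,\bar n$. The inner sites are $k,\dots,l$. For $p\in[n]$ the entries $a_p,b_p,a_{\bar p},b_{\bar p}$ have weights $e_p-e_k$, $e_p-e_l$, $e_l-e_p$, $e_k-e_p$.
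\end{itemize}
Each site $s$ has the following \emph{entries}, and a function $m_s$ of weight $\theta$.
$$\begin{array}{c|c|c|c}
&s\text{ outer}&s\ne0\text{ inner}&s=0\\\hline
\text{entries}&a_s,\ b_s&b_s,\ b_{\bar s}&b_0\\
m_s&b_s/a_s&b_sb_{\bar s}&b_0^2
\end{array}$$
For outer $s$ we put $m_s=0$ where $a_s=0$.

By unitriangularity $a_k=b_{\bar k}=1$, and in type $A$ also $a_{\bar l}=b_l=1$. We call these four \emph{frozen}. All other components of $a$ and $b$ that belong to no site are zero. In particular $r_{\bar s}=0$ for every outer site $s$. In types $A,B,D$ the vector $b$ is isotropic, which says
\begin{equation}\label{eq:iso}
\sum_{s\text{ inner}}m_s=0.
\end{equation}
This determines $b_k=m_k$. Call an entry of a site \emph{free} unless it is frozen, or it is $b_k$ in type $A$, $B$ or $D$.

The weights of the free entries are exactly the positive roots outside $H$. The stabilizer in $U$ of the initial pair of vectors is $H$, and its orbit is closed. Hence the free entries are coordinates on $U/H$.

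\subsection{States}
Let $E$ be the set of sites, and let $\delta_s$ for $s\in E$ be the standard basis of $\CC^E$.

\begin{defn}
Let $A$ be a set of entries of sites that contains the frozen ones. A site is \emph{full} if all its entries lie in $A$. A \emph{state} is a pair $(A,\Lambda)$, where $\Lambda\subset\CC^E$ is a linear subspace on which the coordinate $m_s$ is nonzero exactly when $s$ is full. In types $A,B,D$ we also require \eqref{eq:iso} on $\Lambda$. Let $Z(A,\Lambda)\subset U/H$ be the closure of the set of points whose nonzero entries are exactly those in $A$ and for which $m=(m_s)$ lies in $\Lambda$.
\end{defn}

In each site $s\ne0$ that meets $A$ choose one entry of $A$, its \emph{pivot}, taking the frozen entry if there is one. A general point of $Z(A,\Lambda)$ is specified by arbitrary nonzero values of the unfrozen pivots, a general $m\in\Lambda$, and in type $B$ a square root $b_0$ of $m_0$. A nonzero linear form is not a square, so $Z(A,\Lambda)$ is irreducible. It is $T$-invariant because all the $m_s$ have the same weight.

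A row that is not identically zero on $Z(A,\Lambda)$ has a \emph{slope}, the ratio of its second entry to its first. The slope is $\infty$ if the first entry vanishes. Otherwise the row is $r_s$ for an outer site $s$, or $r_k$, or $r_{\bar l}$, and its slope is the linear form $m_s$, $m_k$ or $m_l$ on $\Lambda$.

To \emph{stretch along} $\delta\in\CC^E$ is to replace $\Lambda$ by $\Lambda+\CC\delta$ and to add to $A$ all entries of the sites in the support of $\delta$.

\begin{defn}
The \emph{initial state} of $u\in W$ is formed as follows. Let $A$ consist of the frozen entries and the free entries with weight in $u\Phi^+$. In types $A,B,D$ add $b_k$ if some other inner site is full. Let $\Lambda$ consist of all vectors supported on the full sites, subject to \eqref{eq:iso} in types $A,B,D$. In type $A$, finally stretch along
$$\delta_k-\delta_l+\sum_{i<k,\ a_i\in A}\delta_i-\sum_{i>l,\ a_{\bar i}\in A}\delta_{\bar i}.$$
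\end{defn}

\begin{lem}\label{lem:initial}
The variety of the initial state is $U^uU_L/H$.
\end{lem}
\begin{proof}
Before the final stretch it is $U^uH/H$, by Lemma~\ref{lem:Zu}. This settles types $B,C,D$. In type $A$ we must still multiply on the right by $U_\theta$. For $p\in[n]$ this acts by $b_p\mapsto b_p+ca_p$ and $b_{\bar p}\mapsto b_{\bar p}-ca_{\bar p}$. Take $a_s$ as the pivot of an outer site whenever $a_s\in A$. The action then fixes the pivots and translates $m$ along the displayed vector.
\end{proof}

\subsection{New states from old states}
Call a positive root $\beta$ \emph{outer} if it can be written $e_p-e_q$ with $p$ an outer site. Since $r_{\bar p}=0$, the group $U_\beta$ then only adds multiples of $r_q$ to $r_p$. Every other positive root is \emph{inner}. It has $|p|$ and $|q|$ inner, and changes only the entries of these sites.

\begin{defn}\label{def:move}
The \emph{move} of $\beta=e_p-e_q$ changes a state as follows.
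\begin{itemize}
\item[(O1)] If $\beta$ is outer, $r_p=0$ and $r_q\ne0$, give $r_p$ the same pattern of nonzero entries as $r_q$. If $r_q$ has finite slope $m_s$, replace $\Lambda$ by $\{m+m_s\delta_p:m\in\Lambda\}$.
\item[(O2)] If $\beta$ is outer and $r_p,r_q$ are nonzero with different slopes, stretch along $\delta_p$.
\item[(I1)] If $\beta$ is inner, $b_{\bar p}\in A$, and either $b_q\in A$ or $q=0$, stretch along $\delta_{|p|}-\eta\delta_{|q|}$.
\item[(I2)] If $\beta$ is inner, $b_q\in A$ and $b_p,b_{\bar p}\notin A$, add $b_p$ to $A$. When $q\ne0$ this also applies with $(\bar q,\bar p)$ in place of $(p,q)$.
\end{itemize}
The move \emph{fails} if no case applies, or if it would stretch along a vector already in $\Lambda$. A successful move is \emph{double} if it is (I1) with $q=0$ and $b_0\in A$.
\end{defn}

\begin{prop}\label{prop:move}
Let $Z=Z(A,\Lambda)$. If the move of $\beta$ fails then $\beta*Z=0$. Otherwise $\beta*Z$ is the variety of the new state, with multiplicity two for a double move and one for any other.
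\end{prop}
\begin{proof}
Suppose $\beta$ is outer. If $r_q=0$ then $U_\beta$ acts trivially on $Z$. If $r_q\ne0=r_p$, the sweep is the locus $r_p=cr_q$ over $Z$, and it is parametrized birationally. This is (O1).

Now let both rows be nonzero, and let $\bar Z$ be the closure of the image of $Z$ on forgetting $r_p$. If $\delta_p\in\Lambda$ then $Z=\bar Z\times\CC^2$ is invariant. Otherwise $m_p$ is a linear function of the other $m_s$ on $\Lambda$, so the general fibre of $Z\to\bar Z$ is a line through the origin with the slope of $r_p$. If the two slopes agree, $U_\beta$ preserves this line. If they differ, its translates by multiples of $r_q$ cover $\CC^2$ exactly once. This is (O2).

Suppose next that $\beta$ is inner, $q\ne0$ and $b_q,b_{\bar p}\in A$. Frozen entries are never changed by $U_\beta$, so we may take $b_q$ and $b_{\bar p}$ as pivots. By \eqref{eq:root}, $U_\beta$ fixes all pivots and $b_0$. Up to rescaling $c$ it adds $c\,b_qb_{\bar p}\,\delta$ to $m$, where $\delta=\delta_{|p|}-\eta\delta_{|q|}$. So $Z$ is invariant if $\delta\in\Lambda$, and otherwise the sweep is the stretch, with degree one.

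Let $\beta$ be inner with $q=0$ and $b_{\bar p}\in A$, and take $b_{\bar p}$ as a pivot. By \eqref{eq:short}, $U_\beta$ translates $b_0$ and fixes the pivots, the sum $m_p+m_0$, and every other $m_s$. Put $\delta=\delta_p-\delta_0$. Again $Z$ is invariant if $\delta\in\Lambda$. Otherwise a general point of the stretch determines a unique $m\in\Lambda$, and its preimages correspond to the square roots of $m_0$. There are two if $b_0\in A$ and one if not. This completes (I1).

In the remaining inner cases we may assume $b_{\bar p}\notin A$, after replacing $(p,q)$ by $(\bar q,\bar p)$ if necessary. On $Z$ the group $U_\beta$ only adds multiples of $b_q$ to $b_p$, which does not change $m$. If $b_q\notin A$ the action is trivial. If $b_p\in A$ it changes only an unfrozen pivot, so $Z$ is invariant. What is left is (I2), with degree one.
\end{proof}

\subsection{A Graham-positive formula}
Given a state, let $E'$ be the set of full sites, omitting $k$ in types $A,B,D$. Fix any total order on $E'$, and let $M$ be the matroid of the linear forms $m_s|_\Lambda$ for $s\in E'$. For a basis $\sB$ of $M$, an element $s\in E'\setminus\sB$ is \emph{active} if it is the least element of the unique circuit in $\sB\cup\{s\}$, and \emph{passive} otherwise. Define $\omega_\sB(s)$ by the table
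$$\begin{array}{c|cc}
&s\text{ active}&s\text{ passive}\\\hline
s\text{ outer}&\wt(b_s)&\wt(a_s)\\
s\text{ inner}&\theta&0.
\end{array}$$
For inner $s\in E'$ the function $m_s$ is a product of one or two free entries, so $\theta$ is then a sum of one or two positive roots.

\begin{prop}\label{prop:class}
We have
\begin{equation}\label{eq:class}
[Z(A,\Lambda)]=\prod_{z\notin A\text{ free}}\wt(z)\ \sum_{\sB\text{ basis of }M}\ \prod_{s\in E'\setminus\sB}\omega_\sB(s).
\end{equation}
\end{prop}
\begin{proof}
In the free entries, $Z(A,\Lambda)$ is the product of a coordinate subspace and a variety $Z'$ in the entries of the sites in $E'$. The coordinate subspace gives the first factor.

Let $\Lambda'$ be the projection of $\Lambda$ to $\CC^{E'}$, and let $Y$ be the closure in $\CC^{E'}\times\CC^{E'}$ of
$$\{(x,y):\text{all }y_s\ne0,\ (x_s/y_s)_s\in\Lambda'\}.$$
Ardila and Boocher \cite{AB} show that the ideal of $Y$ has the initial ideal
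$$\bigcap_\sB\ \langle x_s:s\text{ active for }\sB,\quad y_s:s\text{ passive for }\sB\rangle.$$
Give $(x_s,y_s)$ the weights in the row of $s$ in the table. They differ by $\theta$ for every $s$, so $Y$ is $T$-invariant and $[Y]$ is the sum in \eqref{eq:class}.

The variety $Y$ is invariant under rescaling each pair $(x_s,y_s)$. So where $y_s\ne0$ for all inner $s$, it is the product of a torus with its slice $Y_1$ at which these $y_s$ equal $1$. These $y_s$ have weight zero, and hence $[Y_1]=[Y]$.

Finally, consider the map given by $(x_s,y_s)=(b_s,a_s)$ at outer sites and $x_s=m_s$ at inner sites. It is flat and equivariant, so every component of the preimage of $Y_1$ dominates $Y_1$. No $x_s$ vanishes identically on $Y_1$, so the general fibre over $Y_1$ is reduced. The pullback of $Y_1$ is therefore $Z'$ with multiplicity one.
\end{proof}

\begin{thm}[Precise form of Theorem~\ref{thm:B}]\label{thm:rule}
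Let $v\le u$. Start from the initial state of $u$ and perform the moves of the root sequence $\beta_1,\dots,\beta_m$ of $(v,u)$ in order. If a move fails, the coefficient of $[X^v]$ in $[X_L^u]$ is zero. Otherwise it is $2^c$ times the right side of \eqref{eq:class} for the final state, where $c$ is the number of double moves. The coefficient is zero for $v\not\le u$.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:sweep} to $U_L$. The map $U/H\to U/U_L$ is the identity or a $B$-equivariant $\mathbb A^1$-bundle, so pulling back along it preserves classes and commutes with sweeps. Now use Lemma~\ref{lem:initial} and Propositions~\ref{prop:move} and~\ref{prop:class}.
\end{proof}

\begin{eg}
Take $L_{12}\subset\GL_4$, $u=4231$ and $v=3142$. Then $X_L^u=uY(F)$ for the crossing arcs $F=\{(1,3),(2,4)\}$. The initial state has $\Lambda=\CC(\delta_1-\delta_2-\delta_{\bar3})$. The root sequence is $e_3-e_4,\ e_1-e_2$, and its moves are (O1) and (I1). They end with all sites full and $\Lambda=\{m_1+m_2=0,\ m_{\bar3}=m_{\bar4}\}$. The two bases give the coefficient $(t_3-t_1)+(t_4-t_2)$. This agrees with applying $\ev_u\partial_{13}\partial_{24}$ to
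$$\schub{3142}=(x_1-t_1)(x_1-t_2)(x_2+x_3-t_1-t_2).$$
\end{eg}

\begin{eg}
Take $L_1\subset\SO_5$ and $u=\bar2\bar1$, so that $X_L^u$ is a curve. Initially $A=\{b_{\bar1},b_{\bar2}\}$ and $\Lambda=0$. For $v=21$ the root sequence is $e_1,e_2$. The second move is double, and the coefficient is $2$. For $v=2\bar1$ the root sequence is $e_2$, the final variety is the quadric $b_2b_{\bar2}+b_0^2=0$, and the coefficient is $\theta=2e_1$.
\end{eg}

\section{Geometry}

\subsection{Towers}
We identify the flag varieties of $\Sp_4$ and $\SO_5$ through the isogeny, and allow the elementary Levi subgroups of both groups there.

\begin{defn}\label{def:tower}
If the flag variety is a point, its class is a \emph{tower class}. If $\xi$ is a tower class then so is $\xi\partial_j$. If $L$ is elementary with pattern map $\Psi$, and $\xi$ is a tower class for $L$, then $\Psi_*\xi$ is a tower class for $G$. A tower class for $L_{kl}$ is a product of tower classes for its two factors.
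\end{defn}

\begin{proof}[Proof of Corollary~\ref{cor:tower}]
Regard each flag variety as the variety of Borel subgroups. Definition~\ref{def:tower} then makes no reference to $B$. Signed permutations of the coordinates permute the elementary Levi subgroups and their pattern maps, so by induction they permute the tower classes.

The operations $\partial_j$ and $\Psi_*$ are $H^\bullet_T(pt)$-linear. Their matrices in the Schubert bases are given by \eqref{eq:dd} and Theorems~\ref{thm:A} and~\ref{thm:rule}. Multiplying these matrices gives a sum over chains, which is Graham-positive because $\Phi_L^+\subset\Phi^+$.

The coefficient of a monomial counts the following data: a chain, a basis $\sB$ at each use of Theorem~\ref{thm:rule}, a bit for each double move, and one simple root summand from each linear factor. Every $\Lambda$ is spanned by vectors with entries of absolute value at most $2$, so these data can be checked in polynomial time.
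\end{proof}

\subsection{Cluster charts}
Let $\partial_{ij}=(1-(i,j))/(x_i-x_j)$. For $F$ as in Theorem~\ref{thm:C}(1), let $\partial_F$ be the product of the $\partial_{ij}$ over the arcs of $F$, with each arc written to the left of the arcs nested under it. For a NAF we have $[\sigma Y(F)]=\ev_\sigma\partial_F$ by \cite[Theorem 5.1]{ST}.

A NAF with no isolated vertex has a minimal arc of the form $(d,d+1)$. One of its endpoints is a leaf, since further arcs at both endpoints would cross. So, as in \cite[Appendix A]{ST}, we can delete the vertices one at a time, each being isolated or a leaf joined to an adjacent remaining vertex.

Fix such a deletion order, and consider the step at which $m$ vertices remain. Let the deleted vertex be the $i_m$th of them, and let $k_m$ be its image under $\sigma$. If an arc is deleted with it, let that arc join the $d_m$th and $(d_m+1)$st remaining vertices.

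\begin{cor}\label{cor:cluster}
For a NAF $F$, the class $[\sigma Y(F)]$ is a tower class, and
$$(\partial_F\schub v)(\tl_\sigma;\tl)=\sum_{v_0,v_1,\dots,v_n=v}\ \prod_{m=1}^n\wt_{k_m}(v_m',u_m).$$
Here $v_m$ is an ordering of $\{k_1,\dots,k_m\}$, and $u_m$ is $v_{m-1}$ with $k_m$ inserted at position $i_m$. If step $m$ deletes no arc then $v'_m=v_m$. Otherwise $d_m$ must be a descent of $v_m$, and $v_m'=v_ms_{d_m}$. The sum is over the sequences with $v'_m\preceq_{k_m}u_m$ for all $m$.
\end{cor}
\begin{proof}
Let $F'$ be $F$ without the arc, if any, that is deleted first. Then $\partial_F$ is $\partial_{F'}$ or $\partial_{F'}\partial_{d_n}$. The operator $\partial_{F'}$ does not involve $x_{i_n}$, so it commutes with the substitution $x_{i_n}=t_{k_n}$. Hence $\ev_\sigma\partial_{F'}=\Psi_*\xi$, where $\Psi$ inserts $k_n$ at position $i_n$ and $\xi$ is the corresponding class on the remaining vertices. Apply Theorem~\ref{thm:A}, \eqref{eq:dd} and induction.
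\end{proof}

\begin{eg}
Take $F=\{(1,4),(2,4)\}$ and $\sigma=2143$, the example in \cite[\S4]{ST}. Deleting vertex $3$ leaves $\xi=[X^{231}]+(t_3-t_1)[X^{321}]$. Inserting $4$ at position $3$ gives
\begin{align*}
[\sigma Y(F)]={}&(t_4-t_1)[X^{2341}]+[X^{1342}]+[X^{2143}]+[X^{2314}]\\
&+(t_3-t_1)\big((t_4-t_1)[X^{3241}]+[X^{3142}]+[X^{3214}]\big),
\end{align*}
in agreement with the expansion found there.
\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1) and (2)]
By Corollary~\ref{cor:tower} we may take $\sigma$ to be the identity. If $(i,j)$ is an isolated arc of $F$, then $Y(F)=\Psi(\PP^1\times Y(F'))$ for a pattern map of $L_{ij}$, where $F'$ is the forest on the remaining vertices. This reduces (1) to Corollary~\ref{cor:cluster}. Localizing on $\PP^1$ also shows that $[\sigma Y(F)]=\ev_\sigma\partial_F$ still holds.

For (2) we induct on $n$ and then on $\ell(u)$, the case $n\le2$ being clear. If $L$ has a block of size one or two, then $X_L^u$ is the image under an elementary pattern map of a smaller such variety, multiplied in the second case by a point or $\PP^1$. Otherwise the blocks form a noncrossing partition of the positions, so some block occupies an interval. If $u$ has a descent $j$ within this interval, then $\pi_j$ restricts to one of the $\PP^1$-bundles of the flag variety of $L$, and $[X_L^u]=[X_L^{us_j}]\partial_j$. If it has none, the factor of $X_L^u$ for this block is a point. We may then split the block into singletons and apply the first case.
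\end{proof}

\subsection{Curves and orbit closures of bounded dimension}

\begin{cor}\label{cor:bounded}
Every $d$-dimensional $T$-orbit closure in a classical flag variety, with $d\ge1$, is the image under a sequence of elementary pattern maps of one with $n\le2d$. The latter have only finitely many classes. Given their expansions, Theorems~\ref{thm:A} and~\ref{thm:B} expand all the others Graham-positively.
\end{cor}
\begin{proof}
Write a point of the orbit as $guB$, where $g$ is a product of elements of the root subgroups of $U\cap uU^-u^{-1}$. The roots of the nontrivial factors span a space of dimension $d$, so together they involve at most $2d$ indices. For any other index $k$ the orbit lies in $L_kuB/B$, and we repeat the argument in $L_k$.

By localization, the class of an orbit closure is determined by which charts $yU^-B/B$ contain the orbit and which coordinates vanish on it in each. For fixed $n$ this leaves finitely many possibilities. Their expansions are positive by Graham's theorem.
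\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
A $T$-invariant curve has the form $\overline{U_\beta uB/B}$. As above we may assume that $\beta$ involves every index. For $\GL_2$, $\SO_3$, $\Sp_2$ and $\SO_4$ the curve is a fibre of some $\pi_j$, so its class is the tower class $\ev_u\partial_j$. The remaining case is $\beta=e_1\pm e_2$ in $\Sp_4$ or $\SO_5$. The isogeny carries $\beta$ to a root of the other group that involves a single index, so we can reduce once more.
\end{proof}

\subsection{Generic $T$-orbit closures}
The normalization of a generic $T$-orbit closure is the smooth toric variety of the fan of Weyl chambers, whose character lattice is the root lattice \cite{Kly}. By localization its class is
\begin{equation}\label{eq:perm}
P_n=\sum_{u\in W}\frac{\ev_u}{\prod_j(-u\alpha_j)}.
\end{equation}
For $n=1$, and for $n=2$ in type $D$, this is the tower class of the whole flag variety.

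For larger $n$ write $P=P_{n-1}$. Let $\Psi_j^+$ and $\Psi_j^-$ be the pushforwards that insert $n$ and $\bar n$ at position $j$. In type $D$ let $Q$ be the sum \eqref{eq:perm} for $P$ with the factor of the last simple root omitted. Thus $Q$ is a sum of translates of the type $A$ class $P_{n-1}$, one for each coset of $S_{n-1}$. The first identity below is the decomposition of \cite{HHMP,Lian}.

\begin{prop}\label{prop:perm}
With $c=1$ in type $B$ and $c=2$ in type $C$,
\begin{align*}
P_n&=\sum_{j<n}(\Psi_j^+P)\partial_j&&\text{in type }A,\\
P_n&=\sum_{j<n}(\Psi_j^+P+\Psi_j^-P)\partial_j+c\,(\Psi_n^+P)\partial_n&&\text{in types }B,C,\\
P_n&=\sum_{j\le n-2}(\Psi_j^+P+\Psi_j^-P)\partial_j\\
&\qquad+(\Psi^+_{n-1}P)\partial_n+(\Psi_n^-P)\partial_{n-1}+(\Psi^+_{n-1}Q)\partial_{n-1}\partial_n&&\text{in type }D.
\end{align*}
\end{prop}
\begin{proof}
We compare the coefficients of $\ev_u$, using \eqref{eq:dd}. Put $y_i=t_{u(i)}$, and suppose $u$ arises from $w$ by inserting $n$ or $\bar n$ at position $p$. Divide both sides by the coefficient of $\ev_w$ in $P$. In type $D$ that coefficient does not depend on the sign of the last entry of $w$.

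In type $A$, for $p<n$ in types $B,C$, and for $p\le n-2$ in type $D$, the left side becomes
$$\frac1{y_{p-1}-y_p}+\frac1{y_p-y_{p+1}},$$
where a term with an index outside $[n]$ is omitted. These are the contributions of $j=p-1$ and $j=p$. For $p=n$ in types $B,C$ the left side is $1/(y_{n-1}-y_n)+1/y_n$. These are the contributions of $j=n-1$ and of the last term.

For $p\ge n-1$ in type $D$ the left side is
$$\frac{y_{n-2}+y_{n-1}}{y_{n-1}^2-y_n^2},$$
plus $1/(y_{n-2}-y_{n-1})$ if $p=n-1$. This extra term is the contribution of $j=n-2$. Put $y=y_{n-2}$, $y'=t_{w(n-1)}$ and $z=t_n$. After multiplying by $y_{n-1}^2-y_n^2$, the last three terms contribute as follows.
$$\begin{array}{c|ccc}
(y_{n-1},y_n)&\text{first}&\text{second}&\text{third}\\\hline
(z,y')&z-y'&0&y+y'\\
(y',z)&0&0&y+y'\\
(-y',-z)&z-y'&-z-y'&y+y'\\
(-z,-y')&0&-z-y'&y+y'
\end{array}$$
Each row sums to $y_{n-2}+y_{n-1}$.
\end{proof}

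\begin{proof}[Proof of Theorem~\ref{thm:C}(4)]
Iterate Proposition~\ref{prop:perm}. The operations $\Psi_j^+$ and $\partial_j$ in the type $A$ identity act on fixed points in the same way in type $D$. So the type $A$ class is a sum of type $D$ tower classes, and by Corollary~\ref{cor:tower} so is $Q$.
\end{proof}

\section{Coproduct}

The last assertion of Theorem~\ref{thm:C} follows from the Leibniz rule, as in \cite[\S6]{ST}. Call a tower \emph{split} if each of its steps has the form $\xi\mapsto(\Psi_*\xi)\partial_J$. Here $\Psi$ is the pattern map of some $\zeta$, and $\partial_J=\prod_{j\in J}\partial_j$ for a possibly empty set $J$ of pairwise nonadjacent nodes with $\zeta\alpha_j\notin\Phi_L$. Translates of split towers are split, and the towers constructed in cases (1), (3) and (4) are split.

\begin{prop}
The pushforward of a split tower class along the diagonal $\Delta:G/B\to(G/B)^2$ is a sum of tensor products of split tower classes.
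\end{prop}
\begin{proof}
By induction let $\Delta_*\xi=\sum\xi'\otimes\xi''$ with $\xi',\xi''$ split. Let $s_j$ act on the right by $\ev_us_j=\ev_{us_j}$, and put $s_K=\prod_{j\in K}s_j$. The rule $\partial_j(fg)=(\partial_jf)g+(s_jf)(\partial_jg)$ gives
$$\Delta_*\big((\Psi_*\xi)\partial_J\big)=\sum\ \sum_{K\subset J}(\Psi_*\xi')s_K\partial_{J\setminus K}\otimes(\Psi_*\xi'')\partial_K.$$
The set $\zeta^{-1}\Phi_L^+$ avoids the $\alpha_j$ with $j\in J$, so $s_K$ keeps it positive. Thus $\zeta s_K$ defines a pattern map $\Psi'$, and $(\Psi_*\xi')s_K=\Psi'_*\xi'$. Since $\zeta s_K\alpha_j=\zeta\alpha_j$ for $j\in J\setminus K$, both factors are split.
\end{proof}

Iterating this and applying Corollary~\ref{cor:tower} completes the proof of Theorem~\ref{thm:C}.

Theorem~\ref{thm:sweep} holds for every Levi subgroup of every reductive group, but we can follow its sweeps only for the elementary ones. Our rule therefore leaves out forests in which two components with at least three vertices cross.

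\begin{question}
Is there a Graham-positive rule for the pattern maps of $\GL_p\times\GL_q$ when $p,q\ge3$? Is there one for all $T$-orbit closures?
\end{question}

\end{document}
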